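\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\usepackage{amssymb}
\newcommand{\mbb}{\mathbb}
\newcommand{\ang}[1]{\langle #1 \rangle}

\begin{document}

\title[A short proof of Mizohata-Takeuchi estimates]
{A short proof of Shayya's Mizohata-Takeuchi estimates in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\sigma$ be a finite measure on $\mbb R^2$ with extension operator
$Ef=\widehat{fd\sigma}$. Two theorems of Shayya deduce estimates of the form
$\int |Ef|^q w \lesssim (\sup_T w(T)) \|f\|_{L^2(\sigma)}^q$ from the decay of
$\widehat\sigma$ alone, one for tensor weights and one for arbitrary weights.
We derive both from the Cauchy-Schwarz and Jensen inequalities, with no use of
fractal dimensions, maximal functions, level sets, or iteration. The theorem
on tensor weights needs a correction when $q<2$, a case that does not arise
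for measures on curves. We show that it is false there as stated, and prove it
in its whole range of exponents with the tubes reflected.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a finite positive Borel measure on $\mbb R^n$, of total mass
$\|\sigma\|$. Its extension operator sends $f \in L^1(\sigma)$ to the bounded
continuous function
\begin{displaymath}
Ef(x) = \widehat{fd\sigma}(x)
      = \int e^{-2\pi i x\cdot\xi} f(\xi)\, d\sigma(\xi).
\end{displaymath}
By a weight we mean a Lebesgue measurable function
$w:\mbb R^n \to [0,\infty)$, and we write $w(X)=\int_X w(x)\,dx$. A 1-tube
consists of the points within distance $1/2$ of a line.

For surface measure on a smooth compact hypersurface, the Mizohata-Takeuchi
conjecture is the case $q=2$ of the inequality
\begin{equation}
\label{mt}
\int |Ef(x)|^q w(x)\,dx
\lesssim \big(\sup_T w(T)\big) \|f\|_{L^2(\sigma)}^q,
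\end{equation}
in which $T$ runs over the 1-tubes. It holds for the sphere and radial weights
(\cite{brv} and \cite{cs}), but Cairo \cite{cairo} showed that it fails in
general. For convex hypersurfaces of non-vanishing curvature, it holds on
balls of radius $R$ with a loss of $R^{(n-1)/(n+1)+\epsilon}$ \cite{ciw}. For
plane curves of non-vanishing curvature, Wu \cite{wu} obtained (\ref{mt}) on
such balls for $q \geq 18/5$ with a loss of $R^\epsilon$; he attributes the
case $q=4$ to Carbery, Iliopoulou, and Shayya.

This paper concerns the two main theorems of Shayya's paper \cite{shayya}.
They are global estimates in the plane, and they assume nothing about $\sigma$
beyond the decay of its Fourier transform.\footnote{All references to
\cite{shayya}, including the correction below, are to the arXiv version dated
August 22, 2022. We have not compared it with the journal text.}

Put $\ang{t}=\max(1,|t|)$. For a real number $m$, let $\mbb T_m$ be the family
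of 1-tubes that are parallel to one of the lines $mx_1+x_2=0$ and
$x_1+mx_2=0$. In both theorems, the implicit constants depend only on $C$,
$\delta$, $q$, and $\|\sigma\|$.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{shayya}}]
\label{one}
Let $0<\delta\leq 1$, and let $\sigma$ be a finite Borel measure on
$\mbb R^2$ such that
\begin{equation}
\label{decayone}
|\widehat\sigma(x)| \leq C \ang{x_1}^{-\delta} \ang{x_2}^{-\delta}
\end{equation}
whenever $\max(|x_1|,|x_2|)\geq 1$. Let
$w(x)=\widetilde w(ax_1)\widetilde w(bx_2)$, where $\widetilde w$ is a weight
on $\mbb R$ and $a,b>0$. Let $q>1/\delta$ and $f\in L^2(\sigma)$.

{\rm (i)} If $q \geq 2$, then
\begin{equation}
\label{plus}
\int |Ef(x)|^q w(x)\,dx
\lesssim \big(\sup_{T\in\mbb T_{a/b}} w(T)\big) \|f\|_{L^2(\sigma)}^q.
\end{equation}

{\rm (ii)} With no further condition on $q$,
\begin{equation}
\label{minus}
\int |Ef(x)|^q w(x)\,dx
\lesssim \big(\sup_{T\in\mbb T_{-a/b}} w(T)\big) \|f\|_{L^2(\sigma)}^q.
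\end{equation}
\end{thm}

In \cite{shayya}, the estimate (\ref{plus}) is asserted for every
$q>1/\delta$. However, the condition $q\geq 2$ cannot be dropped.

\begin{prop}
\label{false}
There is a compactly supported probability measure on $\mbb R^2$ that
satisfies {\rm (\ref{decayone})} with $C=1$ for all $0<\delta\leq 1$, and for
which {\rm (\ref{plus})}, with $a=b=1$, fails for every $0<q<2$.
\end{prop}

Thus part (i) is Shayya's statement for exactly those pairs $(\delta,q)$ for
which that statement is true, and part (ii) recovers his whole range after a
change of sign. The exceptional range $1/\delta<q<2$ is empty unless
$\delta>1/2$. In that case (\ref{decayone}) puts $\widehat\sigma$ in
$L^2(\mbb R^2)$, so $\sigma$ is absolutely continuous. The correction
therefore has no effect on measures carried by a curve of zero area.

The second theorem needs no correction. For a unit vector $v\in\mbb R^2$, let
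$\mbb T_v$ be the family of 1-tubes that are perpendicular to $v$.

\begin{thm}[{\cite[Theorem 1.2]{shayya}}]
\label{two}
Let $0<\delta\leq 1$, let $v\in\mbb R^2$ be a unit vector, and let $\sigma$ be
a finite Borel measure on $\mbb R^2$ such that
\begin{equation}
\label{decaytwo}
|\widehat\sigma(x)| \leq C |x\cdot v|^{-\delta}
\end{equation}
whenever $|x|\geq 1$. If $q>2/\delta$, then
\begin{displaymath}
\int |Ef(x)|^q w(x)\,dx
\lesssim \big(\sup_{T\in\mbb T_v} w(T)\big) \|f\|_{L^2(\sigma)}^q
\end{displaymath}
for every weight $w$ on $\mbb R^2$ and every $f\in L^2(\sigma)$.
\end{thm}

The case $\delta=1/2$ is the source of the estimates for exponentially flat
convex curves in \cite[Corollary 1.1]{shayya}.

The next section compares our argument with earlier ones and proves the
inequality on which both theorems rest. Section 3 contains the proofs of
Theorem \ref{one} and Proposition \ref{false}, and Section 4 that of Theorem
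\ref{two}. None of the proofs relies on a result from the references.

\section{The idea behind the proofs of Theorems \ref{one} and \ref{two}}

\subsection{Strategy of \cite{shayya}}

Shayya attaches to each theorem its own notion of fractal dimension for
weights. For weights of dimension less than $\delta$, the kernel
$|\widehat\sigma(x-y)|$ is integrable, and a $TT^*$ argument on the level sets
of $Ef$ gives an estimate. To reach dimension one, he introduces a dimensional
maximal function and proves that it is monotone by an infinite iteration of
H\"older's inequality. This method comes from \cite{low} and is used again in
the recent paper \cite{dim}. We know of no other proof of the two theorems.

We leave the weight alone and raise the kernel to a power at which it is
integrable. One application of Jensen's inequality does this.

\subsection{The basic inequality}

\begin{prop}
\label{basic}
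Let $\sigma$ be a finite Borel measure on $\mbb R^n$, $w$ a weight, and
$\|f\|_{L^2(\sigma)}=1$. Then
\begin{align}
\label{sup}
\int |Ef(x)|^q w(x)\,dx
&\leq \sup_x \int |\widehat\sigma(x-y)|^{q/2} w(y)\,dy
&& \text{if } q\geq 2, \\
\label{energy}
\Big(\int |Ef(x)|^q w(x)\,dx\Big)^2
&\leq \iint |\widehat\sigma(x-y)|^{q} w(x)w(y)\,dx\,dy
&& \text{if } q\geq 1.
\end{align}
\end{prop}

\begin{proof}
Let $F=|Ef|$. We may assume that $w$ vanishes wherever $F$ does and, by
monotone convergence, that $w\in L^1$. Put $d\mu=w\,dx$ and
$I=\int F^q d\mu$. Since $F$ is bounded, $I$ is finite, and we may assume that
$I>0$.

The function $g=F^{q-2}\,\overline{Ef}$ belongs to $L^\infty(\mu)$, and
$I=\int (Ef) g\,d\mu$. By Fubini's theorem and Cauchy-Schwarz,
\begin{displaymath}
I^2 = \Big| \int f\, \widehat{g d\mu}\, d\sigma \Big|^2
\leq \int |\widehat{g d\mu}|^2 d\sigma
= \iint \widehat\sigma(x-y) g(x)\overline{g(y)}\, d\mu(x)d\mu(y).
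\end{displaymath}
Since $|g|=F^{q-1}$, the probability measure $d\nu=I^{-1}F^q d\mu$ satisfies
\begin{displaymath}
1 \leq \iint \frac{|\widehat\sigma(x-y)|}{F(x)F(y)}\, d\nu(x)d\nu(y).
\end{displaymath}
By Jensen's inequality, this remains true when the integrand is raised to any
power $r\geq 1$. In other words,
\begin{displaymath}
I^2 \leq \iint |\widehat\sigma(x-y)|^r \big(F(x)F(y)\big)^{q-r}
d\mu(x)d\mu(y).
\end{displaymath}
The choice $r=q$ gives (\ref{energy}). If $q\geq 2$, we may choose $r=q/2$.
Since $(F(x)F(y))^{q/2}\leq (F(x)^q+F(y)^q)/2$ and $|\widehat\sigma|$ is even,
we get
\begin{displaymath}
I^2 \leq \iint |\widehat\sigma(x-y)|^{q/2} F(x)^q\, d\mu(y)d\mu(x)
\leq I \sup_x \int |\widehat\sigma(x-y)|^{q/2} d\mu(y),
\end{displaymath}
which gives (\ref{sup}).
\end{proof}

The ideas in Proposition \ref{basic} are classical. For $w=1$, (\ref{sup}) is
the combination of $TT^*$ and Young's inequality behind the first restriction
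theorem of Fefferman and Stein \cite{feff}. For general $w$, it amounts to
$TT^*$ followed by the Schur-Young test \cite[Theorem 0.3.1]{sogge}, and its
discrete form for $q=2$ is Bombieri's inequality \cite{bomb}. Likewise,
(\ref{energy}) amounts to $TT^*$ followed by the Hille-Tamarkin bound for an
integral operator. The use of decay in a single variable within a $TT^*$
argument is familiar from dispersive equations (see, for example,
\cite{kpv}). Our observation is that these tools, applied in $L^q(w\,dx)$,
reach the exponents of \cite{shayya} directly.

\subsection{Summing over parallel tubes}

Fix $x\in\mbb R^2$ and a unit vector $v$. The tubes
$T_j=\{y: |(x-y)\cdot v-j|\leq 1/2\}$, $j\in\mbb Z$, belong to $\mbb T_v$ and
cover the plane, and $\ang{(x-y)\cdot v}\geq \ang{j}/2$ for $y\in T_j$. Hence,
for every weight $w$ and every $s>1$,
\begin{equation}
\label{tubes}
\int \ang{(x-y)\cdot v}^{-s} w(y)\,dy
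\leq 2^s \sum_{j\in\mbb Z} \ang{j}^{-s} w(T_j)
\lesssim \sup_{T\in\mbb T_v} w(T),
\end{equation}
with a constant that depends only on $s$.

\section{Proof of Theorem \ref{one}}

By homogeneity, we may take $\|f\|_{L^2(\sigma)}=1$ in proving (\ref{plus})
and (\ref{minus}). Since $|\widehat\sigma|\leq\|\sigma\|$, the bound
(\ref{decayone}) holds on all of $\mbb R^2$ once $C$ is replaced by
$\max(C,\|\sigma\|)$. The tensor structure enters through an observation from
\cite[\S 3.3]{shayya}: up to scaling, the tensor square of either factor of
$w$ is $w$ itself.

\subsection{The Mizohata-Takeuchi estimate (\ref{plus})}

Let $W=\sup_{T\in\mbb T_{a/b}} w(T)$, which we may assume to be finite.
Suppose $R$ is a positive integer and $J$ is an interval of length at most
$R\sqrt{a^2+b^2}$. The rectangle $a^{-1}J\times b^{-1}J$ lies in the strip
$\{x: ax_1+bx_2\in J+J\}$. This strip has width at most $2R$, so it is covered
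by $2R$ tubes from $\mbb T_{a/b}$. Therefore,
\begin{displaymath}
\frac{\widetilde w(J)^2}{ab} = w(a^{-1}J\times b^{-1}J) \leq 2RW.
\end{displaymath}
If $J_1$ and $J_2$ are intervals of integer lengths $R_1,R_2\geq 1$, we can
apply this to $aJ_1$ and to $bJ_2$, and obtain
\begin{equation}
\label{rect}
w(J_1\times J_2) = \frac{\widetilde w(aJ_1)\,\widetilde w(bJ_2)}{ab}
\leq 2W (R_1R_2)^{1/2}.
\end{equation}

Now fix $x$. For integers $k,l\geq 0$, the points $y$ with
$2^k\leq\ang{x_1-y_1}<2^{k+1}$ and $2^l\leq\ang{x_2-y_2}<2^{l+1}$ lie in an
axis-parallel rectangle with sides $2^{k+2}$ and $2^{l+2}$. So
(\ref{decayone}) and (\ref{rect}) give
\begin{displaymath}
\int |\widehat\sigma(x-y)|^{q/2} w(y)\,dy
\lesssim W \sum_{k,l\geq 0} 2^{-(k+l)\delta q/2}\, 2^{(k+l)/2}
\lesssim W,
\end{displaymath}
because $\delta q>1$. As $q\geq 2$, (\ref{plus}) follows from (\ref{sup}).
\qed

\subsection{The Mizohata-Takeuchi estimate (\ref{minus})}

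Put $s=\delta q$, so that $q\geq s>1$. We insert (\ref{decayone}) in
(\ref{energy}), separate the variables $(x_1,y_1)$ from $(x_2,y_2)$, and
rescale these pairs by $a$ and $b$, respectively. The result is
\begin{displaymath}
\Big(\int |Ef(x)|^q w(x)\,dx\Big)^2 \lesssim K(a)K(b),
\end{displaymath}
where
\begin{displaymath}
K(c) = \frac{1}{ab}\iint \Big\langle \frac{t-u}{c} \Big\rangle^{-s}
       \widetilde w(t)\widetilde w(u)\,dt\,du
     = \int \Big\langle \frac{ay_1-by_2}{c} \Big\rangle^{-s} w(y)\,dy.
\end{displaymath}
Let $v=(a,-b)/\sqrt{a^2+b^2}$, so that $\mbb T_v\subset\mbb T_{-a/b}$. For
$c\in\{a,b\}$ we have $|ay_1-by_2|/c\geq |y\cdot v|$. Hence (\ref{tubes}),
with $x=0$, gives $K(c)\lesssim\sup_{T\in\mbb T_v} w(T)$, and (\ref{minus})
follows. \qed

\subsection{The failure of (\ref{plus}) for $q<2$}

This subsection is not needed for either theorem.

\begin{proof}[Proof of Proposition \ref{false}]
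Let $d\sigma=(1-|\xi_1|)_+(1-|\xi_2|)_+\,d\xi$. Then
\begin{displaymath}
\widehat\sigma(x)
= \Big(\frac{\sin\pi x_1}{\pi x_1}\Big)^2
  \Big(\frac{\sin\pi x_2}{\pi x_2}\Big)^2
\leq \ang{x_1}^{-1}\ang{x_2}^{-1}.
\end{displaymath}
This function is non-negative, is at least $(2/\pi)^4$ on $[-1/2,1/2]^2$, and
vanishes on $\mbb Z^2\setminus\{0\}$.

Let $A=\{2,4,\ldots,2^N\}$, and let $\widetilde w$ be the characteristic
function of $A+[-1/2,1/2]$. With $a=b=1$, the weight $w$ is the characteristic
function of the union of the $N^2$ disjoint unit squares centered at the
points $p\in A\times A$. A tube $T\in\mbb T_1$ has the form
$\{x:|x_1+x_2-c|\leq 1/\sqrt2\}$. If it meets the square centered at $p$, then
$|p_1+p_2-c|<2$, which leaves at most two values for the even integer
$p_1+p_2$. A sum of two powers of 2 determines its terms up to order, so
$w(T)\leq 4$.

Take $f(\xi)=\sum_{p\in A\times A} e^{2\pi i p\cdot\xi}$. The terms are
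orthonormal in $L^2(\sigma)$, so $\|f\|_{L^2(\sigma)}=N$. Also,
$Ef(x)=\sum_p\widehat\sigma(x-p)\geq (2/\pi)^4$ on each of the squares. Thus
(\ref{plus}) would give $N^2\lesssim N^q$ for all $N$, which forces $q\geq 2$.
\end{proof}

The discrepancy with \cite{shayya} comes from a sign. The sets
$\mbb B(0,R_1,R_2)$ of that paper are defined by the conditions
$|y_i+z_i|\leq R_i$, but the proof of \cite[Proposition 3.1]{shayya} uses them
as if the conditions were $|y_i-z_i|\leq R_i$. With differences in place of
sums throughout, the argument there leads to (\ref{minus}). It is the
rectangle bound (\ref{rect}) that allows us to keep the original tubes when
$q\geq 2$.

\section{Proof of Theorem \ref{two}}

Again we may take $\|f\|_{L^2(\sigma)}=1$. Using (\ref{decaytwo}) where
$|x\cdot v|\geq 1$ and the bound $|\widehat\sigma|\leq\|\sigma\|$ elsewhere,
we have $|\widehat\sigma(x)|\lesssim\ang{x\cdot v}^{-\delta}$ for all $x$.
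Since $q>2/\delta\geq 2$, we can apply (\ref{sup}), and then (\ref{tubes})
with $s=\delta q/2>1$, to get
\begin{displaymath}
\int |Ef(x)|^q w(x)\,dx
\lesssim \sup_x \int \ang{(x-y)\cdot v}^{-\delta q/2} w(y)\,dy
\lesssim \sup_{T\in\mbb T_v} w(T).
\end{displaymath}
This proves the theorem. \qed

\end{document}
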